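# Smooth Nonequilibrium Entropy as a Consequence of the Kelvin-Planck Statement for Exact Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuum thermodynamics postulates a differentiable entropy that obeys the Clausius-Duhem inequality at every point, however far from equilibrium. The Kelvin-Planck statement only forbids certain cycles. We deduce the first from the second for a broad class of nonlinear, viscous, heat-conducting materials with internal variables. The prohibition is applied only to exactly periodic processes of finite bodies, and not to their limits. It holds if and only if there are a smooth temperature scale and, on each compact range of states and rates, a smooth entropy satisfying the Clausius-Duhem inequality up to an arbitrarily small amount of friction. If the prohibition survives the removal of a little friction, the inequality holds exactly. An example shows that without this margin there need be no differentiable entropy.

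## 1. Introduction

The Second Law is commonly used in two very different forms. The Kelvin-Planck form says that no body can pass through a cycle in which it absorbs heat and emits none. The form used in continuum physics says that there are a specific entropy $\eta$ and a thermodynamic temperature $T$, both functions of the local state, such that

$$
\dot\eta+\operatorname{Div}\frac hT-\frac rT\ \ge\ 0 \tag{1.1}
$$

at every point and instant of every process. Here $h$ is the heat flux and $r$ is the heat supply. Since the work of Coleman and Noll [3] and Coleman and Gurtin [2], constitutive theory has proceeded by expanding $\dot\eta$ with the chain rule. It therefore needs an entropy that is defined, *and differentiable*, on nonequilibrium states.

Does the first form imply the second? Feinberg and Lavine [8] asked for a rigorous argument joining the two, and gave an answer of great generality by means of the Hahn-Banach Theorem. Their answer leaves a gap at each end.

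The first gap is in the hypothesis. They exclude forbidden cycles from the weak-star closure of the cone generated by *all* processes, cyclic or not. This is stronger than excluding forbidden cycles, and in [10] they refrain from claiming that it is the correct rendering of the classical statement.

The second gap is in the conclusion. Their entropy is continuous, and their inequality is an integrated one. They observe that differentiable functions can be obtained by taking the closure in a coarser topology. That strengthens the Second Law again, once for each derivative.

Our purpose is to close both gaps for materials of the Coleman-Gurtin kind, which include reacting gases and viscoelastic solids. Under the structural assumptions of Section 3, none of which mentions entropy, the result can be put as follows.

> *Vary the amount of friction in a material. For every amount, with at most one exception, exactly one of two things happens. Either finitely many balls of the material can be run as a perpetual motion machine of the second kind, or on every compact range of states and rates the material has an infinitely differentiable entropy and temperature satisfying* (1.1).

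The main difficulty lies at the equilibria. Entropy production vanishes there, so there is no slack to absorb the error made in smoothing a rough entropy. Every error must be shown to be a small multiple of the *square* of the distance from equilibrium.

## 2. Some Background

Serrin [14] derived a temperature scale and the Clausius inequality from a law for exact cycles, using an ideal reversible auxiliary substance. The use of Hahn-Banach separation to produce a temperature is due independently to Šilhavý [15] and to Feinberg and Lavine (see [8]). We use their idea in Section 6.

Entropy has been constructed as an extremum over processes by Day [6], by Coleman and Owen [4], and by Coleman, Owen and Serrin [5]. The general theorems of [4, 5] start from a law for approximate cycles and yield a semicontinuous entropy. The same construction gives the storage functions of Willems [17]; see [16] for the version based on cycles. It is the first step of Section 8. We know of no earlier theorem that leads from exact cycles to an entropy that is smooth across equilibrium and nonequilibrium states for a general class of nonlinear materials with internal variables.

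**Remark 2.1.** Regularity questions of this kind have been studied in other settings. Rosier and Sontag [13] showed that storage functions can fail to be differentiable, and that in favorable cases they can be smoothed away from an equilibrium. Fathi and Siconolfi [7] constructed $C^1$ critical subsolutions of Hamilton-Jacobi equations. Bernard [1] obtained smooth ones for Tonelli Hamiltonians whose Aubry set consists of finitely many hyperbolic orbits. We borrow from these works the plan of treating the degenerate set separately. Here that set is a manifold and no convexity is available. Near it we use a separation argument modeled on Rantzer's proof [12] of the Kalman-Yakubovich-Popov lemma.

**Remark 2.2.** The setting of [8] is more general than ours. We suppose that the state is finite-dimensional, that it includes a thermometer reading against which heat is recorded, and that the material has equilibria. Example 9.3 shows that a law for exact cycles cannot suffice without some assumption on the dynamics.

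## 3. Materials and Their Processes

Throughout, *smooth* means $C^\infty$.

### 3.1 States and constitutive functions

Let $J$ be an open interval of thermometer readings $\theta$. Let $V$ be an open convex set of strains, that is, of symmetric $3\times3$ matrices $E$ with $1+2E$ positive definite. A *configuration* is a point $\zeta=(E,\alpha)$ of a connected open set $\Omega\subset V\times\mathbb R^n$. The components of $\alpha$ are internal variables, such as extents of reaction or viscous strains.

A *state* is a point $\sigma=(\theta,\zeta)$ of $\Sigma=J\times\Omega$. We write $u=(\dot E,g)$ for the strain rate and the gradient of $\theta$, and $U$ for the vector space of such pairs. A *range* is a compact subset of $\Sigma\times U$. A range places no bound on $\dot\theta$.

A *material* is specified by smooth functions

$$
e(\sigma),\qquad S(\sigma,u),\qquad h(\sigma,u),\qquad f(\sigma,u),
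$$

giving the energy, stress, heat flux and rate of change of $\alpha$, together with a smooth equilibrium map $\alpha_e:J\times V\to\mathbb R^n$ such that $(E,\alpha_e(\theta,E))\in\Omega$. We set

$$
\Phi=(\dot E,f),\qquad D=|\alpha-\alpha_e(\theta,E)|^2+|u|^2 .
$$

A point at which $D=0$ is a *rest point*. The power expended on the material is

$$
W=S:\dot E+\kappa D,
$$

where $\kappa(\sigma,u)$ is smooth. Ordinary materials have $\kappa=0$. We carry the extra term so that we can speak of adding or removing friction.

### 3.2 Processes and histories

A *body* is a compact region $\mathcal B\subset\mathbb R^3$ with smooth boundary and unit reference density. It need not be connected. A *process* consists of a smooth motion $\chi$ and smooth fields $\theta,\alpha$, with states in $\Sigma$, such that $\dot\alpha=f$. Here $E=\frac12(\nabla\chi^{\mathsf T}\nabla\chi-1)$ and $g=\nabla\theta$. As in [3], the body force and heat supply are those that the balance laws require. In particular,

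$$
r=\dot e-W+\operatorname{Div}h . \tag{3.1}
$$

A *cycle* is one period of a process in which all fields are periodic in time. Its *heating measure* $q$ records the net heat received from the exterior at readings in each Borel set $Y\subset J$:

$$
q(Y)=\oint\Big(\int_{\mathcal B\cap\{\theta\in Y\}}r\,dX-\int_{\partial\mathcal B\cap\{\theta\in Y\}}h\cdot\mathbf n\,dA\Big)dt .
$$

We also need to follow a single material point. A *path* consists of measurable functions $\theta(t),g(t)$ and a Lipschitz function $\zeta(t)$, with $(\sigma,u)$ confined to some range. Its *inputs* are $\theta,E,u$, and its *defect* is

$$
w=\dot\alpha-f(\sigma,u).
$$

A path with zero defect is a *history*. A periodic history is *stable* if the linearized equation $\dot x=(\partial_\alpha f)x$ along it is exponentially stable.

### 3.3 Three properties

**Property 1 (Stable equilibria).** At every rest point, $f=0$, $h=0$, and the eigenvalues of $\partial_\alpha f$ have negative real parts.

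Let $e_e(\theta,E)$ and $S_e(\theta,E)$ be the energy and stress at rest. The equilibrium heat form on $J\times V$ is

$$
\omega=de_e-S_e:dE=c(\theta,E)\,d\theta+l(\theta,E):dE .
$$

We do not assume that it has an integrating factor.

**Property 2 (Thermal coupling).** For each $E$, the map $\theta\mapsto\alpha_e(\theta,E)$ is injective with nowhere vanishing derivative. Moreover, there are $E_0\in V$ and a direction $\bar E$ such that $l_0(\theta):=l(\theta,E_0):\bar E>0$ for all $\theta$.

*Rationale.* Heating shifts the internal equilibrium, and some mode of deformation has a latent heat.

**Property 3 (Forgetting or restoration).** At least one of the following holds.

(a) $\Omega=V\times\Xi$, and memory fades. That is, given a compact set of inputs, every compact subset of $\Xi$ lies in a compact set $\Xi'\subset\Xi$ that solutions of $\dot\alpha=f$ cannot leave, and solutions in $\Xi'$ with the same inputs obey
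$$|\alpha(t)-\alpha'(t)|\le Ce^{-\lambda t}|\alpha(0)-\alpha'(0)|.$$
The constants $C,\lambda>0$ may depend on the compact sets.

(b) Any configuration can be carried to any other by some history.

*Rationale.* Alternative (a) covers, for example, relaxation laws $\dot\alpha_i=-(\alpha_i-\alpha_{e,i})/\tau_i(\theta,E)$ with $\tau_i>0$. Alternative (b) allows kinetics that respond chaotically to forcing. It does not ask that any change be undone reversibly, and it resembles an assumption of Lieb and Yngvason [11].

To see how (b) arises, suppose that every configuration relaxes to equilibrium when left alone, and that the linearization at each equilibrium is controllable through $\theta$ and $u$. Each equilibrium is then joined in both directions to all nearby configurations. Hence the configurations that can be prepared from equilibrium form an open set, and (b) holds with that set as $\Omega$.

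## 4. Kelvin-Planck Materials

**Definition 4.1.** A material is a **Kelvin-Planck material** if no cycle has a heating measure that is nonnegative and nonzero. It is a **strict Kelvin-Planck material** if this remains true when $W$ is replaced by $W-\delta D$, for some smooth positive function $\delta(\sigma,u)$.

The first definition says that a cycle with net absorption of heat at some readings must have net emission at others. No closure is taken, noncyclic processes play no part, and larger readings are not presumed to be hotter.

The second says that compliance does not depend on the last trace of friction. The function $\delta$ may be as small as one likes.

**Remark 4.2.** Suppose that finitely many cycles have rational periods $\tau_i$ and heating measures $q_i$, and let $c_i$ be positive rationals. Take a number of distant copies of the $i$th body proportional to $c_i\tau_i$, and run them all for a common multiple of the periods. The result is a single cycle whose heating measure is a positive multiple of $\sum c_iq_i$.

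## 5. Equivalence of the Kelvin-Planck Statement and the Existence of Smooth Entropy and Temperature

Let $T(\theta)$ be smooth and positive, and write $\beta=1/T$. Suppose that $\eta(\sigma)$ satisfies the Gibbs relation

$$
\partial_\theta\eta=\beta\,\partial_\theta e . \tag{5.1}
$$

By (3.1), every process then obeys

$$
\dot\eta+\operatorname{Div}\frac hT-\frac rT=\Gamma_\eta(\sigma,u),\qquad
\Gamma_\eta:=(\partial_\zeta\eta-\beta\,\partial_\zeta e)\cdot\Phi+\beta W+\beta' h\cdot g . \tag{5.2}
$$

Thus the Clausius-Duhem inequality is the statement $\Gamma_\eta\ge0$.

**Theorem 5.1 (Existence of smooth entropy and temperature).** *For a material with Properties 1–3 the following are equivalent:*

*(i) It is a Kelvin-Planck material.*

*(ii) There is a smooth $T:J\to(0,\infty)$ such that, for every range $\mathcal K$ and every $\varepsilon>0$, some $\eta\in C^\infty(\Sigma)$ satisfies (5.1) and*
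$$\Gamma_\eta\ge-\varepsilon D\quad\text{on }\mathcal K .$$

*The scale $T$ is unique up to a constant factor.*

**Corollary 5.2 (The Clausius-Duhem inequality).** *Assume Properties 1–3.*

*(a) A strict Kelvin-Planck material has a smooth temperature scale and, for each range, a smooth entropy satisfying (5.1) and a constant $c>0$ such that*
$$\dot\eta+\operatorname{Div}\frac hT-\frac rT\ \ge\ cD$$
*at every point of every process in that range.*

*(b) Fix a smooth $\delta>0$ and consider the materials with power $W+t\delta D$, $t\in\mathbb R$. For all $t$, with at most one exception, the material is a Kelvin-Planck material if and only if it has a smooth temperature scale and, on each range, a smooth entropy satisfying (5.1) and $\Gamma_\eta\ge0$.*

*Proof of the corollary.* For (a), apply the theorem to the material with power $W-\delta D$, taking $\varepsilon=\frac12\min_{\mathcal K}\beta\delta$. Restoring $W$ increases $\Gamma_\eta$ by $\beta\delta D$.

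For (b), the "if" part holds for every $t$ by the theorem. If one value of $t$ gives a Kelvin-Planck material, every larger value gives a strict one. By (a), the "only if" part can therefore fail only at the least such value. ∎

*Proof that (ii) implies (i).* Every cycle lies in some range. Integrate (5.2) over the body and the period, and let $\varepsilon\to0$. This gives

$$
\int_J\beta\,dq\le0, \tag{5.3}
$$

which is impossible if $q$ is nonnegative and nonzero. ∎

The converse occupies Sections 6–8, in which (i) is assumed. We shall use the following lemma repeatedly. It depends only on Properties 1 and 2 and is proved in the Appendix.

**Lemma 5.3 (Closing lemma).** *Given a range and a number $M$, there are positive constants $\tau_0,\delta_0,C$ with the following property. Suppose that a periodic path in the range has period at least $\tau_0$, with $\oint D\le M$ and $\oint|w|^2\le\delta_0^2$. Then there is a stable periodic history $\alpha^*$, with the same inputs and period, such that*
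$$\sup|\alpha^*-\alpha|^2+\oint|\alpha^*-\alpha|^2\le C\oint|w|^2 .$$

## 6. Temperature and the Clausius Inequality

Since only actual cycles are forbidden, we must approximate quasi-static cycles in a norm strong enough to preserve positivity of heating measures.

Fix a compact interval $I=[\theta_c-\Delta,\theta_c+\Delta]\subset J$. A *loop* will mean a smooth map

$$
\gamma(s)=(\theta(s),E(s))\in I\times V,\qquad \theta(s)=\theta_c+\Delta\cos2\pi s,\qquad s\in\mathbb R/\mathbb Z .
$$

Let $\nu$ be the image of $ds$ under $\theta(\cdot)$. We identify $C(I)$ with the even continuous functions of $s$. Let $y_\gamma\in C(I)$ be the even part of $\omega(\gamma'(s))$, and let $\mathcal Y$ be the linear span of the functions $y_\gamma$. Reversing a loop changes the sign of $y_\gamma$.

**Lemma 6.1.** *For every loop and every large integer $\tau$ there is a cycle of period $\tau$ with heating measure $y_\tau\nu$, where $y_\tau\to y_\gamma$ in $C(I)$.*

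*Proof.* Put $s=t/\tau$ and $g=0$. Consider the path with $\alpha=\alpha_e(\gamma(s))+\tau^{-1}\alpha_1(s)$, where

$$
(\partial_\alpha f)\alpha_1+(\partial_{\dot E}f)E'=(\alpha_e\circ\gamma)'
$$

and the derivatives of $f$ are taken at rest. It has $D=O(\tau^{-2})$ and $w=O(\tau^{-2})$. Lemma 5.3 gives a periodic history with $\alpha^*-\alpha=O(\tau^{-3/2})$. By the differential equation, $\dot\alpha^*-\dot\alpha=O(\tau^{-3/2})$ as well.

Impose this history uniformly on a ball of unit volume, with motion $\chi=(1+2E)^{1/2}X$. Since $\theta$ and $h$ are spatially constant, the boundary contributes nothing to $q$. Finally,
$$r=\dot e-W=\tau^{-1}\big(\omega(\gamma'(s))+o(1)\big)$$
uniformly in $s$. ∎

Put $c_1(\theta)=\partial_Ec(\theta,E_0):\bar E$, fix $\theta_*\in J$, and define a smooth positive function on all of $J$ by

$$
\frac1{T(\theta)}=\beta(\theta):=\frac1{l_0(\theta)}\exp\int_{\theta_*}^{\theta}\frac{c_1}{l_0}.
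$$

**Proposition 6.2.** *The closure of $\mathcal Y$ in $C(I)$ is $\{y:\int\beta y\,d\nu=0\}$. Moreover, $\beta\omega=d\eta_e$ for a smooth function $\eta_e$ on $J\times V$.*

*Proof.* Suppose that $\mathcal Y$ contained a strictly positive function. After reversing loops and adjusting coefficients, some combination of the $y_\gamma$ with positive rational coefficients would be strictly positive. Lemma 6.1 and Remark 4.2 would then give a forbidden cycle.

Hence $\mathcal Y$ is not dense. By the Hahn-Banach Theorem there is a nonzero even signed measure $\mu$ on the circle such that $\int\omega(\gamma')\,d\mu=0$ for all loops.

Let $\mu$ be any such measure. Take $E(s)=E_0+t\,v(s)\bar E$ and differentiate at $t=0$. We obtain

$$
\int\big(c_1\theta'v+l_0v'\big)\,d\mu=0
$$

for all smooth periodic $v$. Thus $(l_0\mu)'=c_1\theta'\mu$ in the sense of distributions, and $\mu$ is a multiple of $\beta(\theta(s))\,ds$. This proves the first assertion.

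In particular, $\oint_\gamma\beta\omega=0$ for all loops. Varying $E(s)$ shows that $d(\beta\omega)$ vanishes on every pair $(\gamma'(s),(0,\delta E))$. The values of $E$, $E'$ and $\delta E$ at a given $s$ are arbitrary, and $\theta'\ne0$ over the interior of $I$. So $d(\beta\omega)=0$ there. Since $I$ is arbitrary and $J\times V$ is convex, $\beta\omega$ is exact. ∎

This also proves the uniqueness in Theorem 5.1. If $\tilde T$ is any scale as in (ii), then (5.3) and Lemma 6.1 show that $d\nu/\tilde T$ annihilates $\mathcal Y$. Hence $1/\tilde T$ is a multiple of $\beta$.

Now define

$$
\psi(\theta,\zeta)=\int_{\theta_*}^{\theta}\beta(\vartheta)\,\partial_\theta e(\vartheta,\zeta)\,d\vartheta,\qquad \ell=\Gamma_\psi .
$$

The solutions of (5.1) are the functions $\eta=\psi+H(\zeta)$, and for them

$$
\Gamma_\eta=\ell+dH\cdot\Phi . \tag{6.1}
$$

Note that $\ell$ vanishes at rest points.

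**Proposition 6.3.** *Every stable periodic history satisfies $\oint\ell\,dt\ge0$.*

*Proof.* Suppose that $\oint\ell<0$. Stability means that $\alpha(0)$ is a hyperbolic attracting fixed point of the period map. That map changes little in $C^1$ when the inputs are mollified or slightly perturbed, so the periodic history persists and $\oint\ell$ changes little. We may therefore assume that the inputs are smooth and, after a slight rescaling of time, that the period is rational. By adding a small constant vector to $g$, we may assume that $g$ never vanishes.

On a small ball about the origin, set
$$\chi=(1+2E(t))^{1/2}X,\qquad \theta(X,t)=\theta(t)+g(t)\cdot X .$$
The implicit function theorem supplies a smooth periodic field $\alpha(X,t)$, so we have a cycle. By (5.2), if the ball is small enough,

$$
\int\beta\,dq=-\int_{\mathcal B}\oint\ell\,dt\,dX>0 .
$$

At each instant $\theta$ is affine in $X$, with gradient bounded away from zero. The volume and surface contributions to $q$ at that instant therefore have uniformly bounded densities. These densities are continuous except at the two extreme readings; for the surface term this follows from Archimedes' theorem on spherical zones. Only countably many readings can be extreme for a set of times of positive measure.

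Choose $I$ to contain the support of $q$ in its interior. By dominated convergence, $q=y\nu$ with $y$ bounded and continuous off a countable set. Hence there is a continuous $y_0\le y$ with $\int\beta y_0\,d\nu>0$.

By Proposition 6.2, $y_0$ differs from a positive constant by an element of the closure of $\mathcal Y$. So $y_0+y_1>0$ for some $y_1\in\mathcal Y$. Lemma 6.1 and Remark 4.2 now give a cycle with strictly positive heating density, contrary to (i). ∎

## 7. From Cycles to Arbitrary Paths

### 7.1 A bound for all histories

The next lemma is the only place in the proof where Property 3 is used.

**Lemma 7.1.** *For every range there is a constant $C$ such that $\int\ell\,dt\ge-C$ for all histories in that range, whatever their duration.*

*Proof.* Assume Property 3(a). Prolong the history for one unit of time, so that $E$ returns along a segment to its initial value, and repeat the inputs periodically. These inputs lie in a compact set that depends only on the range. Some power of the period map is a contraction of $\Xi'$, so there is a periodic history $\alpha^*$ with these inputs. It is stable, by Property 3(a) applied to a compact neighborhood of $\Xi'$. Exponential forgetting bounds $\int|\alpha-\alpha^*|$ independently of the duration, and Proposition 6.3 gives the result.

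Now assume Property 3(b). Call $\int\ell$ the *cost* of a history, and fix a rest point with configuration $\zeta_*$. We make three observations.

First, $\zeta_*$ has an open neighborhood $G_*$ such that all histories from $\zeta_*$ into $G_*$ have cost bounded below. Indeed, from a point of a small $G_*$ we can restore $\theta$ and $E$ in unit time and then hold them fixed with $g=0$. By Property 1 the configuration converges exponentially to $\zeta_*$, with uniformly bounded $\int|\ell|$. After a long time $\tau$, close the path by a segment. As $\tau\to\infty$, the integral $\oint D$ stays bounded and the defect is exponentially small. Lemma 5.3 gives a stable periodic history whose cost differs from that of the closed path by $O(\sqrt\tau\,\|w\|_{L^2})\to0$. The assertion follows from Proposition 6.3.

Second, every configuration has a neighborhood from which $G_*$ can be reached at bounded cost. To see this, steer the configuration to $\zeta_*$, and use the same $\theta(t),u(t)$ for nearby initial points.

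Third, every configuration has a neighborhood in which a dense set of points can be reached from $\zeta_*$ at cost bounded above. Let $A_k$ be the set reachable at cost at most $k$. These sets cover $\Omega$, so by Baire's theorem some $A_k$ is dense in a nonempty open set. Steer a point of that open set to the given configuration. The associated flow is a local homeomorphism and adds a bounded cost.

Cover the configurations of the range by finitely many neighborhoods of each of the last two kinds. Any history in the range, after an arbitrarily small change of its initial point, can then be extended at both ends to run from $\zeta_*$ into $G_*$. The added cost is uniformly bounded above. The first observation completes the proof. ∎

### 7.2 Removal of the first-order terms

Fix the range $\mathcal K$ and the number $\varepsilon$. Choose a compact interval $I\subset J$, a closed ball $U_1\subset U$ about $0$, a connected open set $\Omega_1$ and a compact set $\Omega_2\subset\Omega$ such that

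$$
\mathcal K\subset(\operatorname{int}I)\times\Omega_1\times U_1,\qquad \overline{\Omega}_1\subset\operatorname{int}\Omega_2 .
$$

Let $V_1\subset V$ be a compact convex set containing all strains that occur in $\Omega_2$. Put

$$
\rho(\zeta)=\min_{\theta\in I}|\alpha-\alpha_e(\theta,E)| .
$$

This function is locally Lipschitz, and $\rho^2\le D$ whenever $\theta\in I$.

For $a=(\vartheta,E)\in J\times V$, choose smoothly an $n\times(n-1)$ matrix $R(a)$ whose columns complete $\partial_\theta\alpha_e(a)$ to a basis. This is possible because $J\times V$ is contractible. By Property 2, the formula

$$
\zeta=\big(E,\ \alpha_e(a)+R(a)b\big) \tag{7.1}
$$

defines coordinates $(a,b)$ near the equilibrium configurations with $a\in I\times V_1$.

At the rest point labeled by $a$, consider the covector
$$A(a)=\beta\,\partial_\zeta e-\partial_\zeta\psi-\beta\,(S,0).$$
The form $\beta\,de-d\psi$ has no $d\theta$ component. Hence the restriction of $A$ to $\{b=0\}$ is $\beta\omega-d\psi_e=d(\eta_e-\psi_e)$, where $\psi_e$ is the value of $\psi$ at rest. It follows that

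$$
H^\circ(a,b)=\eta_e(a)-\psi_e(a)+A(a)\cdot(0,R(a)b)
$$

has differential $A(a)$ at $b=0$. Extend $H^\circ$ smoothly to $\Omega$ with a cutoff, and put

$$
L:=\ell+dH^\circ\cdot\Phi=\big(\partial_\zeta\psi+dH^\circ-\beta\,\partial_\zeta e+\beta(S,0)\big)\cdot\Phi+\beta\kappa D+\beta'h\cdot g .
$$

Each term vanishes to second order at the rest points over $I\times V_1$. On any range over that set, Taylor's formula therefore gives

$$
|L|\le CD,\qquad |L^*-L|+\varepsilon|D^*-D|\le\varepsilon D+C|x|^2 . \tag{7.2}
$$

Here an asterisk means that $\alpha$ has been replaced by $\alpha+x$, with $x$ small. From now on constants may depend on $\varepsilon$.

### 7.3 Quadratic estimates

**Lemma 7.2.** *There is $C_1>0$ such that every history in $I\times\Omega_2\times U_1$, running from $\zeta$ to $\zeta'$, satisfies*
$$\int(L+\varepsilon D)\,dt\ge-C_1\big(\rho(\zeta)^2+\rho(\zeta')^2\big).$$

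*Proof.* Write $d^2=\rho(\zeta)^2+\rho(\zeta')^2$. Since $H^\circ$ is bounded on $\Omega_2$, Lemma 7.1 gives $\int L\ge-C_0$. This settles the case $\int D\ge C_0/\varepsilon$. For any fixed $d_0>0$, it also settles the case $d\ge d_0$.

In the remaining case, close the history with three further pieces, all with $g=0$. First move $\alpha$ linearly in unit time, at fixed $\theta$ and $E$, from $\zeta'$ to an equilibrium that realizes $\rho(\zeta')$. Next move through equilibria, along a segment in $I\times V_1$ and in a long time $\tau$, to an equilibrium that realizes $\rho(\zeta)$. Finally move $\alpha$ linearly to $\zeta$ in unit time. On the added pieces,

$$
\int\big(D+|L|+|w|^2\big)\le C(d^2+1/\tau).
$$

If $d_0$ is small and $\tau$ is large, Lemma 5.3 applies with $M=C_0/\varepsilon+1$. The resulting periodic history has $\oint L^*=\oint\ell^*\ge0$. By (7.2), the closed path therefore satisfies
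$$\oint(L+\varepsilon D)\ge-C\oint|w|^2 .$$
Subtract the added pieces and let $\tau\to\infty$. ∎

We can now allow paths that disobey the kinetic law, provided that they pay a quadratic penalty.

**Lemma 7.3.** *There is $K$ such that every periodic path in $I\times\Omega_1\times U_1$ satisfies*
$$\oint\big(L+3\varepsilon D+K|w|^2\big)\,dt\ge0 .$$

*Proof.* Put $\tau=4C_1/\varepsilon$. Consider a window $[t,t+\tau]$, and let $k^2$ be the integral of $|w|^2$ over it.

By Gronwall's inequality there is $k_0>0$, independent of the path, with the following property. If $k\le k_0$, then the history with the same inputs and the same configuration at time $t$ stays in $\Omega_2$ during the window, and remains within $Ck$ of the path. Apply Lemma 7.2 to that history and use (7.2). For large $K$ we obtain

$$
\int_t^{t+\tau}\big(L+2\varepsilon D+K|w|^2\big)\ge-2C_1\big(\rho(\zeta(t))^2+\rho(\zeta(t+\tau))^2\big).
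$$

If $k>k_0$, the same inequality holds as soon as $Kk_0^2\ge\tau\max|L|$.

Now integrate with respect to $t$ over one period of the path. This gives

$$
\tau\oint\big(L+2\varepsilon D+K|w|^2\big)\ge-4C_1\oint\rho^2\ge-\tau\varepsilon\oint D .\qquad∎
$$

## 8. Construction of the Entropy

By (6.1), it remains to find a smooth $H$ such that $dH\cdot\Phi+L\ge-8\varepsilon D$ on $\mathcal K$.

### 8.1 A Lipschitz solution

Let $m(\zeta,\zeta')$ be the infimum of $\int(L+3\varepsilon D+K|w|^2)$ over paths in $I\times\Omega_1\times U_1$ from $\zeta$ to $\zeta'$. It satisfies the triangle inequality. Travel along a segment gives $m(\zeta,\zeta')\le C|\zeta-\zeta'|$ locally, and Lemma 7.3 gives $m(\zeta,\zeta')+m(\zeta',\zeta)\ge0$.

Fix $\zeta_1\in\Omega_1$. Since $\Omega_1$ is connected, the function $H_0=-m(\zeta_1,\cdot)$ is finite and locally Lipschitz, and
$$H_0(\zeta')-H_0(\zeta)+m(\zeta,\zeta')\ge0.$$
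At each point where $H_0$ is differentiable, it follows that

$$
dH_0\cdot(\dot E,p)+L+3\varepsilon D+K|p-f|^2\ge0 \tag{8.1}
$$

for all $\theta\in I$, $u\in U_1$ and $p\in\mathbb R^n$.

Choose $\theta$ to realize $\rho$, put $g=0$, and let $(\dot E,p)$ range over vectors of a small length $t$. Then (8.1) gives $t|dH_0|\le C(\rho^2+t^2)$, and hence $|dH_0|\le C\rho$. Taking $p=f$ instead gives
$$dH_0\cdot\Phi+L+3\varepsilon D\ge0 .$$

### 8.2 A continuously differentiable solution

On the open set $\{\rho>0\}\subset\Omega_1$, take a locally finite smooth partition of unity $\varphi_i$ with compact supports. Put $H_1=\sum\varphi_iH_{0,i}$, where each $H_{0,i}$ is a mollification of $H_0$. Then

$$
dH_1=\sum\varphi_i\,dH_{0,i}+\sum(H_{0,i}-H_0)\,d\varphi_i .
$$

On each support $D\ge\rho^2$ is bounded away from zero, and $I\times U_1$ is compact. We can therefore take the mollifications so fine that $|H_1-H_0|\le\rho^2$ and

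$$
|dH_1|\le C\rho,\qquad dH_1\cdot\Phi+L+4\varepsilon D\ge0 . \tag{8.2}
$$

Set $H_1=H_0$ where $\rho=0$. Near such a point $\zeta_0$, both functions equal $H_0(\zeta_0)+O(|\zeta-\zeta_0|^2)$. Both are therefore differentiable at $\zeta_0$ with differential zero, and (8.1) applies there. Thus $H_1\in C^1(\Omega_1)$, and (8.2) holds on all of $I\times\Omega_1\times U_1$.

### 8.3 A smooth solution near the equilibria

We use the coordinates (7.1). Let $N$ be the open set of those $a=(\vartheta,E)$ for which $\vartheta\in\operatorname{int}I$ and $(a,0)$ lies in $\Omega_1$. By (8.2), $H_1(a,0)$ is locally constant on $N$. Locally uniformly in $a$, we also have

$$
dH_1=O(|b|),\qquad H_1(a,b)-H_1(a,0)=O(|b|^2). \tag{8.3}
$$

If $n=1$ there is no variable $b$, so $H_1$ is already smooth near these equilibria. In that case put $H_3=H_1$ and pass to the last paragraph of Section 8.4.

Put $z=(b,\theta-\vartheta,u)$, so that the rest points are given by $z=0$. By Property 2, $D$ is comparable to $|z|^2$ when $a$ lies in a compact subset of $N$, $\theta\in I$, and $b$ is small.

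Write $\Phi^a$ and $\Phi^b$ for the components of $\Phi$ in these coordinates. Both vanish at $z=0$. Let $F_az$ be the linear part of $\Phi^b$, and let $L_a(z)$ and $D_a(z)$ be the quadratic parts of $L$ and $D$. The form $D_a$ is positive definite.

**Lemma 8.1.** *For each $a\in N$ there is a symmetric matrix $P$ such that the quadratic form*
$$2Pb\cdot F_az+L_a(z)+5\varepsilon D_a(z)$$
*is positive definite.*

*Proof.* Suppose not. Then the affine space of these forms can be separated from the open cone of positive definite forms. The separating functional can be written $Q\mapsto\langle Q(\Lambda\xi)\rangle$, where $\Lambda\ne0$ is a square matrix and the brackets denote the average over unit vectors $\xi$.

When $z=\Lambda\xi$, write $b=\Lambda_1\xi$ and $F_az=\Lambda_2\xi$. The separation says that

$$
\Lambda_1\Lambda_2^{\mathsf T}\ \text{is skew},\qquad \big\langle(L_a+5\varepsilon D_a)(\Lambda\xi)\big\rangle\le0 . \tag{8.4}
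$$

For any $C^2$ function $G(b)$, the divergence theorem gives

$$
\int_{|\xi|=1}\nabla G(\Lambda_1\xi)\cdot\Lambda_2\xi=\int_{|\xi|<1}\operatorname{tr}\big(\nabla^2G(\Lambda_1\xi)\,\Lambda_1\Lambda_2^{\mathsf T}\big)=0 . \tag{8.5}
$$

By approximation, the left side also vanishes for $G\in C^1$.

Let $\varphi$ be a smooth probability density supported within a small distance $d$ of $a$. Evaluate the second inequality of (8.2) at $(a',z)$ with $z=t\Lambda\xi$. Average over $\xi$, and integrate against $\varphi(a')\,da'$. The term $dH_1\cdot\Phi$ has two parts.

The part $\partial_aH_1\cdot\Phi^a$ contributes $O(t^3)$ for fixed $\varphi$. This follows on integrating by parts in $a'$, because $H_1$ is within $O(t^2)$ of a constant, while $\Phi^a$ and its $a'$-derivatives are $O(t)$.

In the part $\partial_bH_1\cdot\Phi^b$ we have $\Phi^b=t\Lambda_2\xi+O(td+t^2)$. The leading term contributes nothing, by (8.5). The remainder contributes $O(t^2d+t^3)$, by (8.3).

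Divide by $t^2$, let $t\to0$, and then let $d\to0$. We obtain
$$\big\langle(L_a+4\varepsilon D_a)(\Lambda\xi)\big\rangle\ge0.$$
Since $\langle D_a(\Lambda\xi)\rangle>0$, this contradicts (8.4). ∎

The condition in Lemma 8.1 is open in $a$ and convex in $P$. A partition of unity therefore gives a smooth choice $P(a)$. Define the smooth function

$$
H_2(a,b)=H_1(a,0)+P(a)b\cdot b .
$$

Choose $\phi\in C_c^\infty(N)$, with $0\le\phi\le1$, equal to $1$ near the labels of all rest points in $\mathcal K$. We claim that there is $b_0>0$ such that

$$
dH_2\cdot\Phi+L+6\varepsilon D\ge0 \tag{8.6}
$$

whenever $a\in\operatorname{supp}\phi$, $|b|\le b_0$, $\theta\in I$ and $u\in U_1$.

Indeed, Lemma 8.1 gives $dH_2\cdot\Phi+L+5\varepsilon D\ge-C|z|^3$. This proves (8.6) for $|z|$ less than some $z_0>0$. For $|z|\ge z_0$, $D$ is bounded away from zero, while $dH_2-dH_1=O(|b|)$. So (8.6) follows from (8.2) if $b_0$ is small.

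### 8.4 Joining the two solutions

Given $d>0$, decrease $b_0$ so that $b_0\le d$. Choose a smooth function $k:[0,\infty)\to[0,1]$ that equals $1$ near $0$, is supported in $[0,b_0)$, and satisfies $|tk'(t)|\le d$. Such a function exists because $\int_0 dt/t$ diverges. Put

$$
H_3=H_1+\phi(a)\,k(|b|)\,(H_2-H_1).
$$

Then $dH_3\cdot\Phi$ is a convex combination of $dH_1\cdot\Phi$ and $dH_2\cdot\Phi$, plus a term from differentiating the cutoffs. Since $H_2-H_1=O(|b|^2)$, that term is bounded by

$$
C|b|^2\big(1+d/|b|\big)\sqrt D\le C'dD,
$$

with $C'$ independent of $d$. For small $d$, (8.2) and (8.6) give
$$dH_3\cdot\Phi+L+7\varepsilon D\ge0.$$

The function $H_3$ is $C^1$, and it is smooth near the configurations of the rest points in $\mathcal K$. Leave it unchanged on a smaller neighborhood of those configurations, and mollify it elsewhere. On the part of $\mathcal K$ where a change is made, $D$ is bounded away from zero, so a sufficiently small $C^1$ change costs at most $\varepsilon D$. After a cutoff outside the configurations of $\mathcal K$, we have $H\in C^\infty(\Omega)$ such that $\eta=\psi+H^\circ+H$ satisfies (5.1) and $\Gamma_\eta\ge-8\varepsilon D$ on $\mathcal K$. Since $\varepsilon$ was arbitrary, Theorem 5.1 is proved. ∎

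## 9. The Borderline Case and the Role of Property 3

Corollary 5.2 leaves one amount of friction undecided. When memory fades, an exact entropy exists even there, but it may have corners. The next argument follows the method of [6, 17].

**Proposition 9.1.** *A Kelvin-Planck material with Properties 1, 2 and 3(a) has, on each range, a Lipschitz entropy for which (1.1), integrated over any time interval, holds at every material point.*

*Proof.* Consider a periodic path in $I\times\Omega_1\times U_1$. Let $\alpha^*$ be the stable periodic history with the same inputs, and let $\Psi_{t,s}$ be the solution map for those inputs. By Property 3(a), the derivative of $s\mapsto\Psi_{t,s}(\alpha(s))$ is bounded by $Ce^{-\lambda(t-s)}|w(s)|$. Integrating from $s=-\infty$ to $t$, and then over a period, gives $\oint|\alpha-\alpha^*|\le C\oint|w|$.

By Proposition 6.3, it follows that $\oint(\ell+K|w|)\ge0$ for a fixed $K$. Define $H_0$ as in Section 8.1, using this integrand. It is locally Lipschitz, and along any history its increment plus $\int\ell$ is nonnegative. Take $\eta=\psi+H_0$. ∎

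For these materials, then, the closed-cone condition of [8] *follows*, on each range, from the prohibition of exact cycles. This is because that condition is implied by the existence of a continuous entropy and temperature.

**Example 9.2** (*A Kelvin-Planck material with no continuously differentiable entropy*). Let $J=(0,\infty)$, $\alpha=(\vartheta,\xi)\in\mathbb R^2$, $v=\operatorname{tr}E$, and

$$
e=\theta,\qquad W=S:\dot E=(\xi-1)\theta\dot v,\qquad h=0,\qquad \dot\vartheta=\theta-\vartheta,\qquad\dot\xi=-\xi .
$$

Properties 1, 2 and 3(a) hold. In a cycle $\xi$ vanishes identically, so $r/\theta$ is the time derivative of $\log\theta+v$. Hence $\int dq/\theta=0$, and this is a Kelvin-Planck material.

Suppose that (1.1) held near a rest point, with some $T(\theta)>0$ and some $\eta\in C^1$. Hold $\theta=\vartheta$ fixed, vary $E$ by multiples of the identity, and put $H(v,\xi)=T\eta/\theta-v$. Then $(H_v+\xi)\dot v-\xi H_\xi\ge0$ whenever $|\dot v|\le c$, for some $c>0$. Hence

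$$
c\,|H_v+\xi|\le-\xi H_\xi .
$$

This forces $H_v=H_\xi=0$ at $\xi=0$, so that $H=\text{const}+o(\xi)$, locally uniformly in $v$. The same inequality then gives $H_v=-\xi+o(\xi)$. Integration in $v$ produces a contradiction.

Thus the exception in Corollary 5.2(b) does occur.

**Example 9.3** (*Property 3 cannot simply be omitted*). Keep $e=\theta$ and $\dot\vartheta=\theta-\vartheta$, and let $W=-\theta\dot v$. Let $\xi\in\mathbb R^3$ follow an autonomous flow that has a linear sink at $0$ and an attracting torus carrying an irrational rotation. Put $h=\varphi(\xi)g$, where $\varphi$ equals $1$ on the torus and is supported in its basin.

Properties 1 and 2 hold. The basin contains no periodic point, so $h=0$ in every cycle. The material is therefore a Kelvin-Planck material, and its only possible scale is $T=\theta$, up to a factor.

Now hold $\theta=\vartheta$, $E$ and $g\ne0$ fixed, with $\xi$ on the torus. For any smooth $\eta$, the long-time average of $\Gamma_\eta$ is $-|g|^2/\theta^2$, while $D$ is bounded. So (ii) fails for small $\varepsilon$.

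## 10. Concluding Remarks

For strict Kelvin-Planck materials with Properties 1–3, the starting assumptions of the Coleman-Noll method are theorems. There is a smooth absolute temperature. On each compact range there is a smooth entropy of the local state, the Gibbs relation (5.1) holds away from equilibrium, and the Clausius-Duhem inequality holds pointwise. The only thing prohibited is an actual periodic engine.

The temperature is unique up to a factor. The entropy is generally not unique. In Corollary 5.2(a), one may add a small multiple of any smooth function of $\zeta$ supported away from the equilibrium configurations. This accords with the findings of [9, 11] on uniqueness.

Our entropy may depend on the chosen range. We have not shown that one function serves on an entire noncompact state space, and we have not treated diffusion of the internal variables.

## Appendix: Proof of the Closing Lemma

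Write $B=\partial_\alpha f$. By Property 1, the Lyapunov equation $QB+B^{\mathsf T}Q=-1$ has a positive definite solution at each rest point, depending smoothly on $(\theta,E)$. By Property 2, over any compact set of pairs $(\theta,E)$ we may regard this solution as a function of the equilibrium configuration. Using coordinates of the form (7.1) and a cutoff, extend it to a smooth positive definite matrix $Q(\zeta)$ on $\Omega$. It matters that $Q$ does not depend on $\theta$, whose rate of change is unrestricted.

Along a path in the given range,

$$
QB+B^{\mathsf T}Q\le-1+C\sqrt D,\qquad |\dot Q|\le C\big(\sqrt D+|w|\big).
$$

By Young's inequality, there is $\lambda>0$ such that solutions of $\dot x=Bx$ satisfy

$$
\frac d{dt}(Qx\cdot x)\le\big(-4\lambda+C(D+|w|^2)\big)\,Qx\cdot x .
$$

Take $\delta_0\le1$. If the path has period $\tau$, then
$$\int_s^t(D+|w|^2)\le(M+1)\Big(1+\frac{t-s}{\tau}\Big).$$
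Hence, for $\tau$ at least some $\tau_0\ge1$, the propagator of the linear equation obeys

$$
\|G(t,s)\|\le Ce^{-\lambda(t-s)}\qquad(t\ge s), \tag{A.1}
$$

with constants that depend only on $M$ and the range.

We seek $\alpha^*=\alpha+x$. The equation for $x$ is $\dot x=Bx+Z(t,x)-w$, where $|Z|\le C|x|^2$ and $|\partial_xZ|\le C|x|$ for small $x$. Its periodic solutions are the fixed points of

$$
x\longmapsto\int_{-\infty}^tG(t,s)\big(Z(s,x(s))-w(s)\big)\,ds .
$$

Let $k^2=\oint|w|^2$. By (A.1) and the Cauchy-Schwarz inequality, the term containing $w$ is bounded uniformly by $Ck$. If $\delta_0$ is small, the map is therefore a contraction of the ball of radius $2Ck$ in the continuous periodic functions. This gives a solution with $\sup|x|\le2Ck$.

Young's convolution inequality then gives, over one period,
$$\|x\|_{L^2}\le Ck+Ck\|x\|_{L^2}.$$
After decreasing $\delta_0$, we obtain $\|x\|_{L^2}\le Ck$.

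Finally, the linearization along $\alpha^*$ differs from $B$ by $O(k)$ uniformly. By (A.1) and Gronwall's inequality it is exponentially stable when $\delta_0$ is small. ∎
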